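\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ramsey numbers of uniform loose trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact Ramsey numbers of loose hypergraphs have been studied mainly for paths and cycles. We determine them for all large loose trees of bounded degree, in every uniformity $k\ge3$. For any two such trees,
$$R(G,H)=\max\{|G|+\sigma(H),\ |H|+\sigma(G)\}-1,$$
where $|G|$ is the number of vertices and $\sigma(G)$ is the smallest size of a color class in a proper $2$-coloring of $G$. This is a hypergraph counterpart of Burr's formula for trees. More generally, we determine $R(G,H)$ for all large hypergraphs of bounded degree that are built from pendant edges and long loose ears. Here a third term is needed when $k=3$, and only then. Finally, in contrast with graphs, the formula fails for some loose trees with $n$ edges and maximum degree $O(\sqrt n)$.
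\end{abstract}

\section{Introduction}

Let $G$ and $H$ be $k$-uniform hypergraphs. Their \emph{Ramsey number} $R(G,H)$ is the least $N$ such that the complete hypergraph $\mathcal K^k_N$, however its edges are colored red and blue, contains a red $G$ or a blue $H$. A \emph{loose tree} is obtained from a single vertex by repeating the following operation.
\begin{itemize}
\item[(P)] Add an edge consisting of one old vertex and $k-1$ new vertices.
\end{itemize}
If each edge after the first is attached at a new vertex of the preceding edge, then $n$ steps give the \emph{loose path} $\mathcal P^k_n$ of length $n$. Its \emph{ends} are the starting vertex and one of the new vertices of the last edge. Identifying the ends gives the \emph{loose cycle} $\mathcal C^k_n$. A \emph{proper cover} of $G$ is a set of vertices that meets every edge and contains no edge. We write $\sigma(G)$ for the minimum size of a proper cover, and $|G|$ for the number of vertices of $G$.

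Haxell et al.\ \cite{HLPRRSS} found the asymptotic value of $R(\mathcal C^3_n,\mathcal C^3_n)$, and Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} did the same for every $k$. Following exact results in \cite{GR,OS3}, Omidi and Shahsiah \cite{OS} conjectured that for $k\ge3$ and $n\ge m\ge3$,
\begin{equation}\label{conj}
R(\mathcal P^k_n,\mathcal P^k_m)=R(\mathcal P^k_n,\mathcal C^k_m)=R(\mathcal C^k_n,\mathcal C^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}2\Big\rfloor .
\end{equation}
They proved this for $k=3$ and for $m=3$, and they settled two cycles of equal length for $k\ge8$ \cite{OSd}. Further cases with $k=4,5$ are in \cite{OS4,S5}.

For graphs, the formula for paths is a special case of a formula for trees proposed by Burr \cite{B74}. His conjecture fails for some double stars \cite{GHK}. For trees of small linear maximum degree, it was proved asymptotically by Haxell, \L uczak and Tingley \cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan \cite{MPY}. We know of no corresponding result for loose trees, even an asymptotic one for $k=3$ and maximum degree two. The closest work beyond (\ref{conj}) concerns a long loose path or cycle versus a fixed hypergraph \cite{BL}, and multiple copies of hypergraphs \cite{OR}. We prove the following.

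\begin{theorem}\label{trees}
For all $k\ge3$ and $\Delta$ there is $n_0$ such that any two $k$-uniform loose trees $G,H$ with maximum degree at most $\Delta$ and at least $n_0$ edges satisfy
\begin{equation}\label{formula}
R(G,H)=\max\{|G|+\sigma(H),\ |H|+\sigma(G)\}-1 .
\end{equation}
In particular, $R(G,G)=|G|+\sigma(G)-1$.
\end{theorem}

No relation between the sizes of the two trees is assumed. The theorem says that Burr's general lower bound \cite{B81} is attained by every such pair. Our proof covers a wider class. Call a hypergraph \emph{$\ell$-tree-like} if it can be built from a single vertex by (P) and the following operation.
\begin{itemize}
\item[(E)] Add an \emph{ear}: a loose path of length at least $\ell$ whose ends are two distinct old vertices and whose other vertices are new.
\end{itemize}
This is a version of path degeneracy of graphs (see \cite{LO}). Examples are loose trees, long loose cycles with trees attached, and the hypergraphs obtained from a connected graph by replacing each edge with a long loose path. Let $\tau_i(G)$ be the minimum size of a set that has at least $i$ vertices in every edge of $G$.

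\begin{theorem}\label{main}
For all $k\ge3$ and $\Delta$ there is $\ell$ with the following property. Let $G,H$ be $\ell$-tree-like $k$-uniform hypergraphs with maximum degree at most $\Delta$ and at least $\ell$ edges. If $k\ge4$, then {\rm(\ref{formula})} holds. If $k=3$, then
$$R(G,H)=\max\{|G|+\sigma(H),\ |H|+\sigma(G),\ \tau_2(G)+\tau_2(H)\}-1 .$$
\end{theorem}

The third term cannot be omitted. Attach an edge at every vertex of degree one of $\mathcal C^3_n$, with $n$ odd. The resulting hypergraph has $|G|+\sigma(G)=4n+n$, whereas $2\tau_2(G)=5n+1$. On the other hand, $\sigma(\mathcal P^k_n)=\sigma(\mathcal C^k_n)=\lceil n/2\rceil$ and $\tau_2(\mathcal P^k_n),\tau_2(\mathcal C^k_n)\le n+1$. So (\ref{conj}) for large $m$ is a special case of Theorem \ref{main}.

Section 2 collects properties of tree-like hypergraphs. In Section 3 we reduce the problem, up to a small error, to finding many disjoint copies of a fixed forest. In Section 4 we solve that problem by linear programming duality and identify the colorings for which there is no room to spare. Section 5 treats those colorings exactly, and Section 6 completes the proofs. In the last section we show that the degree restriction cannot be removed. The idea of collecting overlapping red and blue copies in Section 4 goes back to Burr, Erd\H os and Spencer \cite{BES}, and it was used for loose cycles in \cite{GSS}. We work with blow-ups of bounded size in place of regularity, in the spirit of \cite{LS}.

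For $0\le j\le k-1$, a coloring is \emph{$j$-threshold} if its vertex set has a partition $A\cup B$ such that an edge is red exactly when it has at most $j$ vertices in $B$. The parts may be empty, so a monochromatic coloring is $j$-threshold for every $j$. Put
$$N(G,H)=\max\Big\{|G|+\sigma(H),\ |H|+\sigma(G),\ \max_{1\le j\le k-2}\big(\tau_{k-j}(G)+\tau_{j+1}(H)\big)\Big\}-1 .$$

\begin{lemma}\label{lower}
If $G$ and $H$ are connected, have an edge, and have proper covers, then $R(G,H)\ge N(G,H)$.
\end{lemma}

\begin{proof}
Suppose that $|G|+\sigma(H)$ attains the maximum. Then $\sigma(H)\le|G|$, since otherwise $|G|+\sigma(H)<2\sigma(H)\le|H|$. As in \cite{B81}, take disjoint red cliques of orders $|G|-1$ and $\sigma(H)-1$, and color all other edges blue. There is no red $G$ and no blue $H$. The second term is symmetric. For the third, use the $j$-threshold coloring with $|A|=\tau_{k-j}(G)-1$ and $|B|=\tau_{j+1}(H)-1$.
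\end{proof}

It remains to prove the upper bound. Throughout the paper, $k\ge3$ and $\Delta$ are fixed. Paths, trees and forests are loose, and a \emph{leaf} is a vertex of degree one. A hypergraph is \emph{$k$-partite} if its vertices can be split into $k$ classes so that every edge meets each class once.

\section{The structure of tree-like hypergraphs}

In this section we record the properties of $G$ and $H$ that we need, and we fix the setting of the proof.

\begin{lemma}\label{color}
Let $H$ be $\ell$-tree-like, where $\ell\ge2$, with at least one edge and maximum degree at most $\Delta$.
\begin{itemize}
\item[\rm(a)] $H$ is $k$-partite, $|H|/(k\Delta)\le\sigma(H)\le|H|/k$, and $\tau_i(H)\le i|H|/k$.
\item[\rm(b)] Suppose that $H$ is a tree or $k\ge4$. Let $C$ meet every edge, and let $1\le i\le k$. There is a random set $X$, always having at least $i$ vertices in every edge, with
$$\mathbb E|X|=\frac{k-i}{k-1}|C|+\frac{i-1}{k-1}|H|.$$
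\end{itemize}
\end{lemma}

\begin{proof}
(a) Assign the $k$ classes as $H$ is built. In an ear, first treat the vertices shared by consecutive edges. Each of them has at most two classes to avoid. The upper bounds follow by taking the smallest classes. The lower bound holds because $H$ has at least $|H|/k$ edges.

(b) In the same way, split $V(H)\setminus C$ into $k-1$ classes so that no edge has two vertices in one class. If there are ears, this uses $k-1\ge3$. Let $X$ consist of $C$ and $i-1$ classes chosen uniformly at random. An edge with $c\ge1$ vertices in $C$ misses exactly $c-1$ classes, so it has at least $c+(i-1)-(c-1)=i$ vertices in $X$.
\end{proof}

Part (b) applies to a forest component by component. It also shows that for trees, and for all tree-like hypergraphs when $k\ge4$,
$$\tau_{k-j}(G)+\tau_{j+1}(H)\le\frac{k-1-j}{k-1}\big(|G|+\sigma(H)\big)+\frac{j}{k-1}\big(|H|+\sigma(G)\big).$$
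Hence Theorems \ref{trees} and \ref{main} both follow once we prove $R(G,H)\le N(G,H)$ under the assumptions of Theorem \ref{main}.

\medskip\noindent\textbf{The setting.} Suppose that this inequality fails for every $\ell$. Then for every $\ell$ there are $\ell$-tree-like $G,H$ with at least $\ell$ edges and maximum degree at most $\Delta$, and a coloring of the $k$-subsets of a set $V$ of size $N=N(G,H)$ with no red $G$ and no blue $H$. We keep this sequence of counterexamples until the end of Section 6.

Asymptotic notation refers to $\ell\to\infty$, and constants do not depend on $\ell$. We pass to subsequences without comment. In particular, a quantity that is $O(N^i)$ may be assumed to be either $o(N^i)$ or $\Omega(N^i)$. Let $g,h,g^*,h^*$ be the limits of $|G|/N$, $|H|/N$, $\sigma(G)/N$ and $\sigma(H)/N$, respectively. By Lemma \ref{color}(a) and the definition of $N$,
\begin{equation}\label{limits}
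g+h^*\le1,\quad h+g^*\le1,\quad \frac g{k\Delta}\le g^*\le\frac g3,\quad \frac h{k\Delta}\le h^*\le\frac h3,\quad \max\{g,h\}\ge\frac34 .
\end{equation}
Every statement about $G$ and red has a symmetric version about $H$ and blue.

The construction of $G$ uses $o(N)$ ears. For any fixed $L$ we may assume that all of them have length exactly $L$, because the first edges of a longer ear can be added by (P).

A \emph{site of the first kind} is an edge with $k-1$ leaves. A \emph{site of the second kind} is a pair of edges, each with $k-2$ leaves, that share a vertex of degree two.

\begin{lemma}\label{sites}
If $g>0$, then $G$ has a family $\mathcal S$ of $\Omega(N)$ disjoint sites of the same kind with the following property. If $G_0$ consists of some edges of these sites, then every edge outside $G_0$ has at most one vertex in $G_0$.
\end{lemma}

\begin{proof}
Take the vertex--edge incidence graph of $G$ and delete the leaves of $G$ from it. The resulting graph is connected and has bounded degree. The sum of $\deg-2$ over its nodes is $2r-2$, where $r=o(N)$ is the number of ears. Its nodes of degree one are the sites of the first kind. If there are $o(N)$ of these, then only $o(N)$ nodes have degree different from two, and so all but $o(N)$ edges of $G$ lie in sites of the second kind.

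In either case we can greedily choose $\Omega(N)$ sites of one kind so that no edge meets two of them. An edge outside $G_0$ with two vertices in $G_0$ would give a cycle in the incidence graph through at most three edges of $G$. This is impossible, since every cycle runs through a whole ear.
\end{proof}

\section{A reduction to forests}

In this section we show that, when the red edges are well connected, a red copy of $G$ can be assembled from many disjoint red copies of a fixed forest.

A set $U$ of at least two vertices in a hypergraph is \emph{$(L,\alpha)$-linked} if any two of its vertices are the ends of at least $\alpha N$ paths of length $L$ inside $U$ that share only their ends.

\begin{lemma}\label{linked}
For every $0<\eta<1$ there are $L\ge2$ and $\alpha>0$ such that the following holds for large $N$. Every $k$-uniform hypergraph on at most $N$ vertices has a family of disjoint $(L,\alpha)$-linked sets such that all but at most $\eta N^k$ of its edges lie inside one of these sets.
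\end{lemma}

\begin{proof}
As long as some pair of vertices lies in at least one but fewer than $\eta N^{k-2}$ edges, delete these edges. At most $\eta N^k/2$ edges are deleted. Let $\Gamma$ be the graph formed by the pairs that lie in a remaining edge. Then
\begin{itemize}
\item[$(*)$] if $xy\in E(\Gamma)$ and $|S|<\eta N$, some remaining edge contains $x,y$ and has no other vertex in $S$.
\end{itemize}
In particular, $\Gamma$ has minimum degree at least $\eta N$.

As long as some component of $\Gamma$ can be disconnected by removing at most $\eta^2N/4$ vertices, remove them. During the first $\lfloor2/\eta\rfloor$ steps at most $\eta N/2$ vertices are removed, so every component has more than $\eta N/2$ vertices. Each step increases the number of components. Hence the process stops within these steps, and the removed set $D$ has size at most $\eta N/2$. All but $\eta N^k/2$ of the remaining edges avoid $D$ and so lie in a component.

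Let $u,v$ be distinct vertices of a component $U$, and let $S$ be a set of at most $\eta^2N/4$ other vertices. The graph $\Gamma[U\setminus S]$ is connected and has minimum degree at least $\eta N/4$. So it has a path from $u$ to $v$ of length at most $L=\lceil12/\eta\rceil$. By $(*)$, every edge of this path lies in a triangle whose third vertex is outside $D$, $S$ and the path. We can therefore lengthen the path to exactly $L$ edges. By $(*)$ again, it extends to a loose path in $U\setminus S$. Choosing such paths one after another proves the lemma with $\alpha=\eta^2/(4kL)$.
\end{proof}

Next we cut $G$ into bounded subtrees, called \emph{pieces}, each of which is approached by its own long path. Consider the operation
\begin{itemize}
\item[(Q)] add a path of length $L$ from an old vertex to a new vertex $v$, with all its other vertices new, together with a piece that contains $v$ and otherwise consists of further new vertices.
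\end{itemize}

\begin{lemma}\label{pieces}
For all $L\ge2$ and $\alpha>0$ there is $m$ such that, for large $\ell$, the hypergraph $G$ can be built from a single vertex by {\rm(P)}, {\rm(Q)} and ears of length $L$ so that every piece has at most $m$ vertices and at most $\alpha N$ vertices lie in no piece.
\end{lemma}

\begin{proof}
Put $\rho=(2k\Delta)^{-L}$. We first show that for every $i$ there is $K_i$ such that every rooted tree $T$ of maximum degree at most $\Delta$ can be built from its root by (P) and (Q), with at most $(1-\rho)^i|T|+K_i$ vertices outside the pieces. Here the size of the pieces is not restricted. For $i=0$, use only (P).

For the step from $i$ to $i+1$ we may assume $|T|\ge2/\rho$. Count each vertex as one of its own descendants. A vertex with $x\ge2$ descendants has a child with at least $x/(2k\Delta)$ descendants. So we can walk down $L$ edges from the root to a vertex with at least $\rho|T|$ descendants. Make these descendants a piece. What remains is at most $kL$ trees rooted on the path, of total order at most $(1-\rho)|T|$. Apply the induction hypothesis to each of them.

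Deleting the edges of the ears of $G$ leaves $o(N)$ trees, each rooted at the starting vertex or at an interior vertex of an ear. Fix a large $M$. In these trees, repeatedly detach the subtree below a lowest vertex with at least $M$ descendants, leaving a copy of that vertex behind. This gives at most $N/(M-1)+o(N)$ edge-disjoint rooted subtrees. Each has at most $m=k\Delta M$ vertices, and their total order is at most $2N$.

Build each subtree as above as soon as its root is present, and add the ears in their original order. The number of vertices outside the pieces is at most
$$2(1-\rho)^iN+K_i\big(N/(M-1)+o(N)\big).$$
This is less than $\alpha N$ if $i$ is large and $M$ is large in terms of $i$.
\end{proof}

Let $U\subseteq V$ have size $\Omega(N)$. A \emph{red cut} of $U$ is a partition into two parts of size $\Omega(N)$ such that only $o(N^k)$ red edges inside $U$ meet both parts. We call $U$ \emph{red-connected} if it has no red cut along any subsequence. Equivalently, for every $\eps>0$ there is $\eta>0$ such that, for large $\ell$, every partition of $U$ into two parts of size at least $\eps N$ is crossed by more than $\eta N^k$ red edges inside $U$.

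A \emph{marked forest} $F$ is a forest with a distinguished proper cover, whose vertices are called \emph{marked}. Their number is $c(F)$.

\begin{lemma}\label{reduce}
Let $U$ be red-connected and let $\eps>0$. There is $U^*\subseteq U$ with $|U\setminus U^*|\le\eps N$ such that the following holds for every sufficiently small constant $\xi>0$. Along a subsequence, there is a fixed marked forest $F$ with
$$\big|\xi|F|-g\big|\le\eps,\qquad |\xi c(F)-g^*|\le\eps,$$
such that $U^*$ does not contain $\xi N$ disjoint red copies of $F$.
\end{lemma}

\begin{proof}
We may assume $|U|\ge3\eps N$. Take $\eta$ from the definition of red-connectedness for $\eps/2$, and apply Lemma \ref{linked} to the red edges inside $U$. One of the linked sets, say $U'$, satisfies $|U\setminus U'|\le\eps N/2$. Otherwise the linked sets and the remaining single vertices could be grouped into two parts of size at least $\eps N/2$ that are crossed by at most $\eta N^k$ red edges.

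Put each vertex of $U'$ into a set $Z$ independently with probability $\eps/4$. By Chernoff's inequality there are a constant $0<\alpha\le\eps/2$ and a choice of $Z$, with $|Z|\le\eps N/2$, such that any two vertices of $U'$ are joined by more than $\alpha N$ red paths of length $L$ whose interiors are disjoint subsets of $Z$. Let $U^*=U'\setminus Z$, and apply Lemma \ref{pieces} with $L$ and $\alpha$.

Suppose that $U^*$ contains disjoint red copies of all the pieces. Follow the construction of $G$, placing the vertices outside the pieces in $Z$. At most $\alpha N$ vertices of $Z$ are ever used, so a path with unused interior is always available between two given vertices of $U'$. Such a path realizes an ear or an operation (Q), and its first edge realizes an operation (P). We obtain a red $G$, a contradiction.

Mark the vertices of a minimum proper cover of $G$. Let $M$ be the number of isomorphism types of marked trees with at most $m$ vertices. Let $\xi\le\eps/(2Mm)$ and $q=\lceil\xi N\rceil$. For each type that occurs $a$ times among the pieces, put $\lceil a/q\rceil$ copies of it into $F$. Then $q$ disjoint copies of $F$ contain all the pieces, and
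$$|G|-\alpha N\le q|F|\le|G|+qMm,\qquad \sigma(G)-\alpha N\le q\,c(F)\le\sigma(G)+qMm .$$
These inequalities give the required estimates. They also show that $|F|$ is bounded, so $F$ is fixed along a subsequence.
\end{proof}

\section{Forests and threshold colorings}

In this section we look for small vertex sets that contain red copies of one forest and blue copies of another. Let $F,F'$ be marked forests with $t,t'$ vertices, of which $c,c'$ are marked. Let $0<\gamma<1$ and $w>0$ satisfy
\begin{equation}\label{hyp}
t+c'\le w,\qquad t'+c\le w,\qquad \max\{t,t'\}\le(1-\gamma)w ,
\end{equation}
and put $\delta=\gamma^2/k$. Let $J=\{0,\dots,k-1\}$. If in addition $t'+c\le(1-\gamma)w$, we may take $J=\{0\}$ instead. A coloring is \emph{$J$-threshold} if it is $j$-threshold for some $j\in J$.

A \emph{pattern} on a finite set $I$ is a red-blue coloring of the $k$-element multisets on $I$. In a \emph{blow-up} of the pattern, the elements of $I$ are replaced by disjoint clusters of vertices, and each $k$-set receives the color of the corresponding multiset. Threshold patterns are defined like threshold colorings, with entries counted with multiplicity.

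\begin{lemma}\label{tile}
Let $\Pi$ be a pattern in which both colors occur. There is an integer $p\ge1$ such that every blow-up of $\Pi$ with sufficiently large clusters has a set of at most $pw$ vertices containing $p$ disjoint red copies of $F$ and also $p$ disjoint blue copies of $F'$. If $\Pi$ is not $J$-threshold, then $pw$ can be replaced by $(1-\delta)pw$.
\end{lemma}

\begin{proof}
The \emph{load} of a map $\phi$ into $I$ is the vector $(|\phi^{-1}(i)|)_{i\in I}$. Let $K$ be the convex hull of the loads of the maps $V(F)\to I$ that send all edges to red multisets. Define $K'$ in the same way for $F'$ and blue. Both sets are nonempty, since forests are $k$-partite. Put
$$z=\min_{x\in K,\ x'\in K'}\ \sum_{i\in I}\max\{x_i,x_i'\}.$$
This is a linear program with integer data, so the minimum is attained by rational convex combinations. If $p$ is a common denominator, then taking $p\max\{x_i,x'_i\}$ vertices from cluster $i$ gives a set of size $pz$ that contains the required copies. It therefore suffices to assume $z>(1-\delta)w$, and to prove that $z\le w$ and that $\Pi$ is $J$-threshold.

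By the minimax theorem there is $y\in[0,1]^I$ with
$$z=\min_{x\in K}\sum_iy_ix_i+\min_{x'\in K'}\sum_i(1-y_i)x'_i .$$
Write $\bar y(e)$ for the mean of $y$ over a multiset $e$. Let $e$ be red and $e'$ blue. Assign the $k$ classes of $F$ to the entries of $e$ in a random order, and do the same for $F'$ and $e'$. This gives
$$z\le t\,\bar y(e)+t'\big(1-\bar y(e')\big)\le(1-\gamma)w\big(1+\bar y(e)-\bar y(e')\big).$$
As $z>(1-\delta)w$, it follows that
\begin{equation}\label{gap}
\bar y(e)-\bar y(e')>\gamma-\delta\ge\gamma/k\qquad\text{for all red $e$ and blue $e'$.}
\end{equation}

Let $A$ be the set of $i\in I$ for which $(i,\dots,i)$ is red, and let $B=I\setminus A$. By (\ref{gap}), an element with the largest $y_i$ lies in $A$ and one with the smallest lies in $B$. Take any $a\in A$ and $b\in B$. By (\ref{gap}) again, $\theta=y_a-y_b$ is positive, and there is $0\le j\le k-1$ such that a multiset on $\{a,b\}$ is red exactly when it has at most $j$ entries $b$.

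Apply Lemma \ref{color}(b) to $F$ with $i=k-j$ and to $F'$ with $i=j+1$, taking $C$ to be the set of marked vertices. The resulting random sets $X,X'$ satisfy
$$s:=\mathbb E|X|+\mathbb E|X'|=\frac{k-1-j}{k-1}(t+c')+\frac j{k-1}(t'+c)\le w .$$
Map $X$ to $a$ and the rest of $F$ to $b$. Map $X'$ to $b$ and the rest of $F'$ to $a$. All edges of $F$ become red and all edges of $F'$ become blue, so
\begin{equation}\label{price}
z\le\theta s+y_bt+(1-y_a)t'\le\theta s+(1-\theta)(1-\gamma)w .
\end{equation}
Hence $z\le w$. Moreover, $z>(1-\delta)w$ forces $1-\theta<\delta/\gamma=\gamma/k$. Thus $y>1-\gamma/k$ on all of $A$, and $y<\gamma/k$ on all of $B$.

If a red $e$ had at least as many entries in $B$ as a blue $e'$, we could match their entries so that each entry of $e'$ in $B$ is matched with an entry of $e$ in $B$. Then $\bar y(e)-\bar y(e')<\gamma/k$, contrary to (\ref{gap}). So $\Pi$ is $j$-threshold with parts $A$ and $B$, for the $j$ found above. Finally, if $j\ge1$ and $t'+c\le(1-\gamma)w$, then $s\le(1-\frac\gamma{k-1})w$, and (\ref{price}) gives $z\le(1-\delta)w$. Therefore $j\in J$.
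\end{proof}

We use two classical results, for fixed $r$, $s$ and $d>0$. By a theorem of Erd\H os \cite{E}, every $r$-uniform hypergraph with $M$ vertices and at least $dM^r$ edges contains a complete $r$-partite hypergraph with parts of size $s$, provided $M$ is large. By the product Ramsey theorem \cite{GRS}, any $r$ disjoint and sufficiently large vertex sets in a colored complete hypergraph have subsets of size $s$ that are the clusters of a blow-up of a pattern.

\begin{lemma}\label{gain}
Let $d>0$, and let $M$ be large in terms of $F,F',w,\gamma,d$. Suppose that in a colored $\mathcal K^k_M$ at least $dM^{2k+1}$ sets of $2k+1$ vertices induce colorings that are not $J$-threshold. Then there are at least $(1+\delta d/3)M/w$ disjoint red copies of $F$, or at least that many disjoint blue copies of $F'$.
\end{lemma}

\begin{proof}
After fewer than $dM/2$ vertices have been removed, at least $dM^{2k+1}/2$ of these sets remain. The two results above then give a large blow-up of a pattern on $2k+1$ elements whose transversals are among these sets. This pattern is not $J$-threshold, and in particular it uses both colors. There are only finitely many such patterns. So Lemma \ref{tile} lets us remove disjoint sets $Z$, each containing at least $(1+\delta)|Z|/w$ disjoint copies in each color, until at least $dM/2$ vertices have been removed.

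We continue as long as the remaining vertices contain a large blow-up of a pattern on $2k$ elements that uses both colors. Each time, Lemma \ref{tile} lets us remove a set $Z$ containing at least $|Z|/w$ disjoint copies in each color. Let $U$ be the set left at the end. It does not contain two disjoint large complete $k$-partite hypergraphs of opposite colors. By Erd\H os's theorem one color, say blue, has only $o(M^k)$ edges in $U$. Then all but $o(M)$ vertices of $U$ can be covered greedily by disjoint red copies of $F$. Since $t\le w$, we have at least $(M+\delta dM/2-o(M))/w$ red copies in total. The other color is handled in the same way, using $t'\le w$.
\end{proof}

\begin{lemma}\label{close}
Let $U\subseteq V$ have size $\Omega(N)$. If all but $o(N^{2k+1})$ of its $(2k+1)$-subsets are $J$-threshold, then the coloring of $U$ differs from a $J$-threshold coloring in $o(N^k)$ edges.
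\end{lemma}

\begin{proof}
We may assume that each color has $\Omega(N^k)$ edges in $U$. The union of a red edge and a blue edge contains a $(k+1)$-set that is not monochromatic, as one sees by exchanging vertices one at a time. So there are $\Omega(N^{k+1})$ such $(k+1)$-sets. By averaging, one of them, say $Q$, has the property that $Q\cup e$ is $J$-threshold for all but $o(N^k)$ of the $k$-sets $e\subseteq U\setminus Q$.

Let $f$ be the intersection of a red edge and a blue edge of $Q$. Consider any $j$-threshold coloring of a set containing $Q$, with parts $A'$ and $B'$. Since both colors occur in $Q$, we have $|Q\cap B'|=j+1$. So $Q$ has exactly $j+1$ red edges, which determines $j$, and $|f\cap B'|=j$. Hence a vertex $v\notin Q$ lies in $B'$ exactly when $f\cup\{v\}$ is blue. Now let $B$ be the set of all $v\in U\setminus Q$ for which $f\cup\{v\}$ is blue. All but $o(N^k)$ edges of $U$ are colored as in the $j$-threshold coloring with parts $U\setminus B$ and $B$.
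\end{proof}

\section{Nearly extremal colorings}

In this section we show that our counterexamples cannot be close to the colorings of Lemma \ref{lower}. Here the exact value of $N$ matters. We use the local lemma for random injections of Lu and Sz\'ekely \cite{LSz} in the following form.

\begin{lemma}\label{lll}
Let $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ be partitions with $|X_i|\le|Y_i|$. Let $\phi:X\to Y$ be a uniformly random injection with $\phi(X_i)\subseteq Y_i$. Consider a family of bad events, each prescribing the images of at most $k$ elements. Suppose that for every $v\in X\cup Y$, the bad events involving $v$ as an argument or as a value have total probability at most $1/(8k)$. Then some $\phi$ avoids all bad events.
\end{lemma}

\begin{proof}
Extend $\phi$ to two independent random bijections. Write $E\sim E'$ if the bad events $E,E'$ involve a common element. By \cite[Theorem 1.1]{HS}, it suffices to find $\mu\ge0$ with $\mu(E)\ge\Pr(E)\prod_{E'\sim E}(1+\mu(E'))$ for all $E$. Take $\mu(E)=2\Pr(E)$. The product is then at most $e^{1/2}<2$.
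\end{proof}

In both applications, a bad event maps one edge onto one particular $k$-set of the wrong color.

\begin{lemma}\label{finish}
Assume $g>0$. Let $A,B\subseteq V$ be disjoint, where $|A|=\Omega(N)$ and either $B=\emptyset$ or $|B|=\Omega(N)$. Call a subset of $A\cup B$ \emph{allowed} if it has at most $j$ vertices in $B$. Suppose that the maximum number of blue allowed edges through a vertex is $o(N^{k-1})$. Let $G_0$ consist of $o(N)$ edges of sites in $\mathcal S$. If some injection $V(G)\to V$ maps the edges of $G_0$ to red edges and all other edges to allowed sets, then there is a red $G$.
\end{lemma}

\begin{proof}
Keep the images of the vertices of $G_0$. Choose the other images anew by a random injection into the vertices not used by $G_0$, keeping each image in its part $A$ or $B$. An edge outside $G_0$ has at most one vertex in $G_0$, so it becomes blue with probability $o(1)$. Since degrees are bounded, the condition of Lemma \ref{lll} holds for the vertices of $G$.

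Now let $v$ be an available vertex of $A\cup B$. An edge disjoint from $G_0$ is mapped to a blue edge through $v$ with probability $o(1/N)$, and there are $O(N)$ such edges. There are $o(N)$ other edges, and the image of each contains $v$ with probability $O(1/N)$. The total is $o(1)$, so Lemma \ref{lll} applies.
\end{proof}

\begin{lemma}\label{zero}
Assume $g>0$. Every set $A\subseteq V$ with $|A|\ge N-\sigma(H)-o(N)$ contains $\Omega(N^k)$ blue edges.
\end{lemma}

\begin{proof}
Suppose that $A$ contains $o(N^k)$ blue edges. After removing $o(N)$ vertices from $A$, we may assume that every vertex of $A$ lies in $o(N^{k-1})$ blue edges inside $A$. We have $|A|\ge2N/3-o(N)$, and $d:=|G|-|A|\le o(N)$. Fix $\eta>0$, small in terms of $k$, $\Delta$ and $g^*$.

Call $S\subseteq V\setminus A$ \emph{rich} if $1\le|S|\le k-1$ and at least $\eta N^{k-|S|}$ subsets of $A$ complete $S$ to a red edge. If the sites in $\mathcal S$ are of the first kind, a \emph{gadget} is any rich set. If they are of the second kind, a gadget is either a rich set of size at most $k-2$, or the union of two rich $(k-1)$-sets that share exactly one vertex. (The same intersection condition appears in \cite{BL}.) Choose disjoint gadgets until they cover at least $d$ vertices or no further gadget exists.

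Suppose that they cover at least $d$ vertices. There are $o(N)$ gadgets, so each can be given its own site. A single rich set is placed on leaves of one edge. Two rich $(k-1)$-sets are placed on the leaves and the common vertex of the two edges. Complete these edges greedily to red edges, using distinct vertices of $A$, and let them form $G_0$. At most $|G|-d=|A|$ vertices of $G$ have to go into $A$. So Lemma \ref{finish}, with $B=\emptyset$, gives a red $G$.

Hence at least $N-|A|-(d-1)=N-|G|+1\ge\sigma(H)$ vertices outside $A$ are not covered. Let $W$ consist of exactly $\sigma(H)$ of them, and note that $|W|\to\infty$. The set $W$ contains no rich set of size at most $k-2$, and no two rich $(k-1)$-sets that share exactly one vertex. So any two rich $(k-1)$-subsets of $W$ through a vertex $v$ have a second common vertex, and there are $O(|W|^{k-3})$ of them.

Say that a $k$-set has \emph{type} $i$ if it has $i$ vertices in $W$ and $k-i$ in $A$, where $1\le i\le k-1$. By the previous paragraph, for every $v\in W$ and every $i$, the proportion of red sets among the sets of type $i$ through $v$ is $O(\eta)$. Here and below the implied constants depend only on $k$. By Markov's inequality, for all but $O(\sqrt\eta)N$ vertices $v\in A$ this proportion is at most $\sqrt\eta$ for every $i$. Let $A'$ be the set of these vertices. Since $N-|H|\ge(g^*-o(1))N$ and $\eta$ is small, we have $|A'|\ge|H|-\sigma(H)$ and $|A'|\ge N/2$. Within $W\cup A'$, the proportion of red sets of each type through each vertex is therefore $O(\sqrt\eta)$.

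Map a minimum proper cover of $H$ onto $W$, and the other vertices into $A'$, by a random injection. An edge becomes red with probability $O(\sqrt\eta)$. The same bound holds conditionally on its image containing a given vertex $v$, and the expected number of edges whose image contains $v$ is at most $\Delta$. So all the sums in Lemma \ref{lll} are $O(\Delta\sqrt\eta)$, and there is a blue $H$. This is a contradiction.
\end{proof}

\begin{lemma}\label{middle}
Assume $g,h>0$, and let $1\le j\le k-2$. The coloring of $V$ cannot differ in $o(N^k)$ edges from a $j$-threshold coloring whose parts both have size $\Omega(N)$.
\end{lemma}

\begin{proof}
Suppose that it does. Remove a set $E$ of $o(N)$ vertices so that, in the remaining parts $A$ and $B$, every vertex lies in $o(N^{k-1})$ edges of the wrong color. Consider the $(k-1)$-sets with $j$ vertices in $B$ and the others in $A$. Put $v\in E$ into $E_1$ if it forms a red edge with at least half of these sets, and into $E_2$ otherwise. Since $N\ge\tau_{k-j}(G)+\tau_{j+1}(H)-1$,
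$$|A\cup E_1|\ge\tau_{k-j}(G)\qquad\text{or}\qquad|B\cup E_2|\ge\tau_{j+1}(H).$$
Exchanging the colors and the parts replaces $j$ by $k-1-j$, so we may assume the first inequality. Let $X\subseteq V(G)$ be a minimum set with at least $k-j\ge2$ vertices in every edge.

Every site has a vertex $x\in X$ such that each edge through $x$ belongs to the site and has exactly $k-j$ vertices in $X$. Indeed, if $X$ contains a leaf of the site, that leaf works by the minimality of $X$. Otherwise the site is of the second kind, $k-j=2$, and $X$ contains both non-leaves of each of its edges. Then the common vertex works.

Choose $|E_1|$ sites of $\mathcal S$, and map their vertices $x$ bijectively onto $E_1$. Let $G_0$ consist of the edges through these vertices. By the definition of $E_1$, we can greedily extend the map to a red copy of $G_0$ in which the other vertices of $X$ go to $A$ and the vertices outside $X$ go to $B$. Map the rest of $X$ into $A$, which is possible because $|X|\le|A\cup E_1|$. Finally, map the remaining vertices of $G$ to any unused vertices of $A\cup B$. There are enough of them, since $N-|G|\ge\sigma(H)-1=\Omega(N)$. Every edge outside $G_0$ now has at most $j$ vertices in $B$, so Lemma \ref{finish} gives a red $G$.
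\end{proof}

\section{Ramsey numbers of tree-like hypergraphs}

In this section we show that the sequence of counterexamples from Section 2 does not exist.

\begin{proof}[Proof of Theorems \ref{trees} and \ref{main}]
Suppose first that $h=0$. Then $g>0$ by (\ref{limits}), and Lemma \ref{zero} shows that there are $\Omega(N^k)$ blue edges. By Lemma \ref{linked}, the blue hypergraph has an $(L,\alpha)$-linked set for some constants $L$ and $\alpha$. As $|H|=o(N)$, we can build a blue $H$ in this set, one edge or ear at a time. So $h>0$, and symmetrically $g>0$. Thus $g^*,h^*>0$ and $g^*,h^*<1/3$.

Below, $\eps>0$ is a constant chosen small in terms of all the other constants except $\xi$, $\xi'$, $w$ and the forests, which are chosen after it.

\medskip\noindent\textbf{Case 1.} $V$ is both red-connected and blue-connected.

Let $J=\{0,\dots,k-1\}$. Suppose that for some $d>0$ at least $dN^{2k+1}$ sets of size $2k+1$ are not $J$-threshold. Apply Lemma \ref{reduce} to $V$ in both colors, with the same $\xi$. We get marked forests $F,F'$ and a set $U$ of at least $(1-2\eps)N$ vertices that contains neither $\xi N$ disjoint red copies of $F$ nor $\xi N$ disjoint blue copies of $F'$. By (\ref{limits}), condition (\ref{hyp}) holds with
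$$w=(1+2\eps)/\xi,\qquad\gamma=\min\{g^*,h^*\}/2 .$$
At least $d|U|^{2k+1}/2$ of our sets lie in $U$. So Lemma \ref{gain} gives at least
$$\Big(1+\frac{\delta d}6\Big)\frac{1-2\eps}{1+2\eps}\,\xi N>\xi N$$
copies in one color, a contradiction.

By Lemma \ref{close}, the coloring therefore differs in $o(N^k)$ edges from a $j$-threshold coloring for some $j$. Both colors have $\Omega(N^k)$ edges, so both parts have size $\Omega(N)$. If $j=0$, the parts form a red cut. If $j=k-1$, they form a blue cut. So $1\le j\le k-2$, contrary to Lemma \ref{middle}.

\medskip\noindent\textbf{Case 2.} $V$ is not connected in one of the colors, say red.

Let $\beta$ be the supremum of the numbers $b\le1/2$ such that, along some subsequence, $V$ has a red cut with a part of size $(b+o(1))N$. A diagonal argument shows that the supremum is attained. So we may fix a red cut $V=A\cup B$ with $|B|=(\beta+o(1))N$, where $0<\beta\le1/2$.

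For any partition of $V$ into two parts of size $\Omega(N)$, there are $\Omega(N^k)$ edges that cross both this partition and $A\cup B$. Almost all of them are blue, so $V$ is blue-connected. Lemma \ref{reduce} gives a set $V^*$ of at least $(1-\eps)N$ vertices, a small $\xi'$, and a marked forest $F'$ with $t'$ vertices, $c'$ of them marked, such that
$$|\xi't'-h|\le\eps,\qquad|\xi'c'-h^*|\le\eps,$$
and $V^*$ does not contain $\xi'N$ disjoint blue copies of $F'$.

Call a copy of $F'$ \emph{straight} if its marked vertices are in $B$ and the others are in $A$, and \emph{reversed} if the opposite holds. All edges of such a copy cross the cut. Hence any subsets of $A$ and $B$ of size $\Omega(N)$ contain blue copies of both sorts. So we can greedily add disjoint blue copies of either sort inside $V^*$, provided that in total we use at most
\begin{equation}\label{room}
(1-\beta-2\eps+o(1))N\ \text{ vertices of $A$}\quad\text{and}\quad(\beta-2\eps+o(1))N\ \text{ vertices of $B$.}
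\end{equation}

Suppose that $\beta>h^*$, so that $\xi'c'\le\beta-2\eps\le1-\beta-2\eps$. Then $\lceil\xi'N\rceil$ straight copies respect the bound for $B$ in (\ref{room}), and $\lceil\xi'N\rceil$ reversed copies respect the bound for $A$. If the straight copies violate the bound for $A$, some mixture of the two sorts uses $(1-\beta-2\eps+o(1))N$ vertices of $A$. This mixture also respects the bound for $B$, because
$$\xi't'-(1-\beta-2\eps)\le\beta-g^*+3\eps\le\beta-2\eps .$$
Either way we have a contradiction. Hence $\beta\le h^*$. Put $\lambda=1-\beta/h^*$, so that $0\le\lambda<1$.

\begin{claim}
Let $\kappa>0$, and let $\eps$ be small in terms of $\kappa$. Then $A\cap V^*$ does not contain $(\lambda+\kappa)\xi'N$ disjoint blue copies of $F'$.
\end{claim}

To see this, we may assume $\kappa\le\min\{1-\lambda,g^*/2\}$. Suppose that such copies exist, and add straight copies to reach a total of $\lceil\xi'N\rceil$. The proportion of $V$ used in $B$ is $(1-\lambda-\kappa)\xi'c'+o(1)$, which is within $\eps+o(1)$ of $\beta-\kappa h^*$. The proportion used in $A$ is then at most
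$$h-\beta+\kappa h^*+2\eps+o(1)\le1-\beta-g^*/2+2\eps+o(1).$$
So (\ref{room}) holds, and this contradiction proves the claim.

Since $\beta\le h^*$, Lemma \ref{zero} shows that $A$ contains at least $d_0N^k$ blue edges for some $d_0>0$. By Erd\H os's theorem, we can greedily cover $d_0N/3$ vertices of $A\cap V^*$ by disjoint blue copies of $F'$. As $\xi't'\le1$, there are at least $d_0\xi'N/3$ such copies. The claim now shows that $\lambda>0$.

Next, $A$ is red-connected. Indeed, suppose that $A_1\cup A_2$ is a red cut of $A$ with $|A_1|\le|A_2|$. Then $B\cup A_1$ and $A_2$ form a red cut of $V$. As $\beta<1/3$, both of its parts have size at least $\beta N+\Omega(N)$, contrary to the choice of $\beta$.

In particular, $A$ contains $\Omega(N^k)$ edges of each color and has no red cut. So its coloring cannot differ from a $0$-threshold coloring in only $o(N^k)$ edges. By Lemma \ref{close}, there is $d>0$ such that at least $dN^{2k+1}$ subsets of $A$ of size $2k+1$ are not $0$-threshold.

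Apply Lemma \ref{reduce} to $A$ in red, with $\xi=\lambda\xi'$. This is allowed when $\xi'$ is small enough, and it gives a set $A^*$ and a marked forest $F$ with $t$ vertices, $c$ of them marked. By (\ref{limits}) and the identity $(1-\lambda)h^*=\beta$,
\begin{align*}
\xi(t+c')&\le g+\lambda h^*+2\eps\le1-\beta+2\eps,\\
\xi(t'+c)&\le\lambda h+g^*+2\eps\le1-(1-\lambda)h+2\eps\le1-3\beta+2\eps,\\
\xi t&\le g+\eps\le1-\beta-\lambda h^*+\eps .
\end{align*}
Hence (\ref{hyp}) holds, together with $t'+c\le(1-\gamma)w$, for
$$w=(1-\beta+2\eps)/\xi,\qquad\gamma=\min\{\beta,\lambda h^*/2\}.$$
Apply Lemma \ref{gain} with $J=\{0\}$ and density $d/2$ to $A^*\cap V^*$, which has at least $(1-\beta-3\eps)N$ vertices. We obtain at least $(1+\delta d/12)\xi N$ disjoint red copies of $F$, or that many disjoint blue copies of $F'$. The first outcome contradicts Lemma \ref{reduce}. The second contradicts the claim with $\kappa=\lambda\delta d/12$.

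Thus $R(G,H)\le N(G,H)$ when $\ell$ is large. Lemma \ref{lower} and the remark after Lemma \ref{color} complete the proof.
\end{proof}

\section{Loose trees of large maximum degree}

For graphs, Burr's formula holds up to a small linear maximum degree \cite{MPY}. In this section we show that for $k\ge3$ the formula (\ref{formula}) breaks down much earlier.

Let $p,r\ge1$. Take a path of length $p-1$ (a single vertex if $p=1$), and call its ends and its vertices of degree two \emph{centers}. Attach $kr+1$ edges at each of the $p$ centers, and let $T_{p,r}$ be the resulting tree. The centers form a proper cover and there are $p$ disjoint edges, so $\sigma(T_{p,r})=p$.

\begin{theorem}
For every $k\ge3$ we have $R(T_{p,r},T_{p,r})\ge|T_{p,r}|+r$. In particular, {\rm(\ref{formula})} fails for $G=H=T_{r,r}$, a tree with $n\ge kr^2$ edges and maximum degree at most $\sqrt{kn}+3$.
\end{theorem}

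\begin{proof}
Write $T=T_{p,r}$. Partition a set of $|T|+r-1$ vertices into $A,B_1,B_2$ with $|B_1|=(k-1)r$ and $|B_2|=r$, and let $B=B_1\cup B_2$. Color an edge red if it lies in $A$ or meets both $B_1$ and $B_2$. Color all other edges blue. We show that a monochromatic copy of $T$ would miss at least $r$ vertices, which is impossible.

Every blue edge meets $B$, and $|B|=kr$. So all centers of a blue copy lie in $B$. No blue edge meets both $B_1$ and $B_2$, so all centers lie in the same set $B_i$. Every edge of $T$ contains a center, and therefore the copy misses the other set entirely.

A red edge that meets $B$ has at least two vertices in $B$. So all centers of a red copy lie in $A$, and its vertices in $B$ are leaves. Each edge of the copy that meets $B_1$ contains a center and a leaf in $B_2$. There are at most $r$ such edges, and each has at most $k-2$ vertices in $B_1$. So the copy misses at least $r$ vertices of $B_1$.
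\end{proof}

We do not know whether (\ref{formula}) holds for $G=H$ whenever $G$ is a large loose tree with $n$ edges and maximum degree at most $c\sqrt n$, for a small $c=c(k)>0$.

\end{document}
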